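\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,mathrsfs,framed,hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\Rd{{\mathbb R}^d}
\def\Rp{{\mathbb R}_+}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\K{\mathbb K}
\def\sW{\mathscr W}
\def\sF{\mathscr F}
\def\sH{\mathscr H}
\def\one{\mathbf 1}

\begin{document}
\title[The uniqueness threshold for time-fractional SIEs]{Time-fractional and memoryful SIEs on $\Rp\times\Rd$: how far can we weaken the Lipschitz condition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic integral equation (SIE) driven by space-time white noise whose kernel is the fundamental solution of the time-fractional heat equation of order $\beta$. Allouba proved that it has a pathwise unique H\"older continuous solution when $\beta=2^{-k}$, $d\le3$, and the diffusion coefficient is Lipschitz. For every $\beta\in(0,1)$ and $d\le3$ with $\beta d<2$, we determine exactly which concave moduli of continuity $\rho$ can replace the Lipschitz one. With $H=(2-\beta d)/4$, pathwise uniqueness holds for all coefficients $a(x,u)$ of modulus $\rho$ in $u$ if and only if
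\[\int_0^1\Big(\frac{u}{\rho(u)}\Big)^{1/H}\frac{du}{u}=\infty.\]
In that case strong existence, the moment bounds and the H\"older exponents persist. For $\rho(u)=u\log^\kappa(1/u)$, the critical power $\kappa$ is the temporal H\"older exponent $H$ of the solution. We also show that uniqueness, pathwise and in law, fails for an explicit coefficient $a(u)$ that is H\"older continuous of every order less than one. Thus the $3/4$-H\"older uniqueness theorem for the stochastic heat equation has no analogue for any $\beta<1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivation, and statement of results}

Time-fractional diffusion equations model transport with memory. When they are driven by space-time white noise, the memory makes solutions smoother than those of the stochastic heat equation. We show that it has the opposite effect on uniqueness.

Throughout the article,
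\begin{equation}\label{par}
\begin{gathered}
d\in\{1,2,3\},\qquad 0<\beta<1,\qquad \beta d<2,\\
H=\frac{2-\beta d}{4},\qquad \alpha_*=\min\Big\{1,\frac{4-d}{2},\frac{2H}{\beta}\Big\}.
\end{gathered}
\end{equation}
Let $\Lambda$ be the inverse $\beta$-stable subordinator at time $1$, and let $\Phi_r(x)=(2\pi r)^{-d/2}e^{-|x|^2/2r}$. The density of the $\beta$-inverse-stable-L\'evy-time Brownian motion ($\beta$-ISLTBM) is
\begin{equation}\label{ker}
\K_t(x)=\E\,\Phi_{t^\beta\Lambda}(x),\qquad t>0,
\end{equation}
and we set $\K_t=0$ for $t\le0$. Given a space-time white noise $\sW$ and a predictable field $\sigma$, write
\[(\K\star\sigma)(t,x)=\int_0^t\!\int_{\Rd}\K_{t-s}(x-y)\sigma(s,y)\,\sW(ds\times dy)\]
for the Walsh integral \cite{W}. The $\beta$-ISLTBM SIE is
\begin{equation}\label{sie}
U(t,x)=(\K_t*u_0)(x)+\int_0^t\!\int_{\Rd}\K_{t-s}(x-y)\,a(y,U(s,y))\,\sW(ds\times dy).
\end{equation}
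It is the mild form of $\partial_t^\beta U=\frac12\Delta U+I^{1-\beta}[a(x,U)\dot\sW]$, where $\partial^\beta_t$ is the Caputo derivative and $I^\beta f(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}f(s)\,ds$; see \cite{MN}.

A \emph{solution} is a continuous adapted field that satisfies \eqref{sie} and is $L^2(\Omega)$-bounded on $[0,T]\times\Rd$ for every $T$.\footnote{This is also the class in which uniqueness is proved in \cite{A}. All filtrations satisfy the usual conditions.} It is \emph{strong} if it is adapted to the filtration of the noise. We call it \emph{weak} when the probability space and the noise are constructed along with it.

\subsection{Recalling the Lipschitz case and related work}
The starting point is the first main theorem of Allouba \cite{A}. It concerns $\beta=1/\nu$ with $\nu\in\{2^k;k\ge1\}$, a Lipschitz coefficient $a(u)$, and initial data with $2\nu-2$ bounded H\"older continuous derivatives. It gives a pathwise unique strong solution with bounded moments, and with H\"older exponents $(\frac{2\nu-d}{4\nu})^-$ in time and $(\frac{4-d}{2}\wedge1)^-$ in space. For these $\beta$, the two exponents are $H^-$ and $\alpha_*^-$. The second main theorem of \cite{A} constructs lattice-limit solutions for continuous $a$ of linear growth, and makes no uniqueness claim.

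Mijena and Nane \cite{MN} and Chen, Hu and Nualart \cite{CHN} extended the Lipschitz theory to bounded initial data and to a family of equations that covers the whole range \eqref{par}; see also \cite{CH,CKK}. Guerngar and Nane \cite{GN} treat locally Lipschitz coefficients. For additive noise, exact moduli of continuity of the solution are found in \cite{AX,CLX}. We know of no earlier necessary condition for uniqueness in \eqref{sie}, and of no earlier example of nonuniqueness.

Two neighboring equations suggest that there should be a critical H\"older exponent below one. For the stochastic heat equation ($\beta=d=1$), Mytnik and Perkins \cite{MP} proved pathwise uniqueness for $\gamma$-H\"older coefficients with $\gamma>3/4$. Li, Xiong and Yang \cite{LXY} reached $\gamma=3/4$, and Mueller, Mytnik and Perkins \cite{MMP} gave counterexamples for $\gamma<3/4$. For the scalar Volterra equation with kernel $t^{H-1/2}$, which has memory but no space variable, Mytnik and Salisbury \cite{MSa} proved pathwise uniqueness for $\gamma>1/(1+2H)$. Huber \cite{Hu} and Xiong and Zheng \cite{XZ} showed that this exponent cannot be lowered. As we shall see, \eqref{sie} behaves like neither equation.

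\subsection{The first main theorem: well-posedness under an integral test}
A \emph{modulus} is a continuous, concave, nondecreasing function $\rho:\Rp\to\Rp$ that vanishes at $0$ and nowhere else. We replace the Lipschitz conditions of \cite{A} by
\begin{equation}\label{mod}\tag{Mod}
\begin{cases}
(a)&|a(x,u)-a(x,v)|\le\rho(|u-v|),\quad x\in\Rd,\ u,v\in\R;\\
(b)&a\text{ is Borel and }\sup_x|a(x,0)|<\infty;\\
(c)&u_0\text{ is bounded, continuous and nonrandom}.
\end{cases}
\end{equation}
The decisive condition on $\rho$ is
\begin{equation}\label{osg}\tag{Osg}
\int_0^1\Big(\frac{u}{\rho(u)}\Big)^{1/H}\frac{du}{u}=\infty .
\end{equation}

\begin{framed}
\begin{thm}[Existence, uniqueness, and regularity]\label{main1}
Assume \eqref{mod} and \eqref{osg}. Then \eqref{sie} has a pathwise unique strong solution $U$. It is $L^q(\Omega)$-bounded on $[0,T]\times\Rd$ for all $T>0$ and $q\ge2$. The field $U-\K*u_0$ is locally H\"older continuous on $\Rp\times\Rd$, of every order less than $H$ in time and less than $\alpha_*$ in space. The same holds for $U$ on $(0,\infty)\times\Rd$.
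\end{thm}
\end{framed}

This extends the well-posedness theorem of \cite{A}.\footnote{Time $0$ must in general be excluded for $U$ itself, even for smooth data. If $a=0$ and $u_0(x)=\cos x_1$, then $U(t,x)=E_\beta(-t^\beta/2)\cos x_1$, with $E_\beta$ the Mittag-Leffler function. This is only $\beta$-H\"older at $t=0$, and $\beta<H$ for small $\beta$.} Its proof is a second moment argument. Integral tests of the form \eqref{osg} go back to Gripenberg's work on deterministic Volterra equations \cite{G}, and sufficient conditions of Bihari type for stochastic Volterra equations appear in \cite{Wa}.

\subsection{The second main theorem: optimality of the test}
For SDEs and for the heat equation, second moment arguments fall far short of the true uniqueness threshold. Our principal result is that for \eqref{sie} they are exact. For $\kappa>0$, define the modulus
\[\rho_\kappa(u)=u\log^\kappa(1/u)\quad(0<u\le e^{-\kappa}),\qquad \rho_\kappa(u)=\rho_\kappa(e^{-\kappa})\quad(u\ge e^{-\kappa}).\]
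It satisfies \eqref{osg} if and only if $\kappa\le H$. We say that $U$ \emph{leaves zero immediately} if, almost surely, there is no $t>0$ such that $U$ vanishes on $[0,t]\times\Rd$.

\begin{framed}
\begin{thm}[Nonuniqueness beyond the integral test]\label{main2}
Let $u_0=0$.
\begin{enumerate}
\item[(a)] Let $\rho$ be any modulus for which \eqref{osg} fails. There is a bounded coefficient $a$ satisfying \eqref{mod}, with $a(\cdot,0)=0$, for which \eqref{sie} has a weak solution that leaves zero immediately.
\item[(b)] If $\kappa>H(1+2/\beta)$, such a solution exists for the $x$-independent coefficient $a(u)=\rho_\kappa(|u|)$, which is H\"older continuous of every order less than one.
\end{enumerate}
In both cases $U\equiv0$ is another solution, so pathwise uniqueness and uniqueness in law both fail.
\end{thm}
\end{framed}

Together, the theorems show that \eqref{osg} is necessary and sufficient for uniqueness in the class \eqref{mod}. Table \ref{tbl} compares this with the heat equation. The contrast persists however close $\beta$ is to $1$.

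\begin{table}[h]
\begin{tabular}{|l|c|c|c|}\hline
Modulus, up to a constant & Heat equation & \multicolumn{2}{c|}{$\beta$-ISLTBM SIE}\\ \cline{3-4}
& ($d=1$) & $a(x,u)$ & $a(u)$\\ \hline
$u$, or $\rho_\kappa$ with $\kappa\le H$ & Yes & Yes & Yes\\
$\rho_\kappa$ with $H<\kappa\le H(1+2/\beta)$ & Yes & No & Open\\
$\rho_\kappa$ with $\kappa>H(1+2/\beta)$ & Yes & No & No\\
$u^\gamma$ with $3/4\le\gamma<1$ & Yes & No & No\\ \hline
\end{tabular}
\smallskip
\caption{Does pathwise uniqueness hold for all coefficients with the given modulus? The heat equation column is from \cite{MP,LXY}.}\label{tbl}
\end{table}

\begin{rem}
The coefficient in part (a) depends on $x$ only through the indicator function of a cube. For coefficients independent of $x$, we settle the H\"older scale completely, but we leave open the range of logarithmic powers shown in the table. Our counterexamples vanish at $u=0$. They do not address uniqueness in law for nondegenerate coefficients, which Han \cite{Han} established for the heat equation.
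\end{rem}

The proof of Theorem \ref{main2} does not use the immigration and rare excursions of \cite{MMP,Hu}. We show that a small solution grows with probability close to one. Suppose that the quadratic variation of the noise term fails to double for a long time. Strong multiplicative noise then forces $U$ to be bounded in $L^p$ in time, for some $p<1/\beta$. Since $I^\beta$ sends such functions to functions that decay on average, the accumulated noise $U-\frac12I^\beta\Delta U$ must nearly vanish at some late time. But the accumulated noise consists of many orthogonal martingales, one for each small spatial cube, and these are very unlikely to be small simultaneously. For $\beta=1$ there is no such decay, and the argument stops.

The principle that a small process cannot carry much quadratic variation is familiar from Norris's lemma \cite{N}. A finite-dimensional precedent for nonuniqueness at all H\"older orders below one is the system $dX=Y\,dt$, $dY=|X|^\gamma dB$ started at the origin \cite{GLMNS}.

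\section{Key estimates}

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $\delta_zf=f(\cdot+z)-f$. Positive constants $c,C$ may change from line to line. We use the two-sided Burkholder--Davis--Gundy (BDG) inequalities for continuous martingales with values in a Hilbert space; their constants depend only on the exponent \cite{MR}.

\subsection{Density estimates}
The variable $\Lambda$ is positive, has a bounded density, and satisfies
\[\E e^{z\Lambda}=E_\beta(z):=\sum_{n\ge0}\frac{z^n}{\Gamma(1+\beta n)},\qquad z\in\R;\]
see \cite{MLP,MS}. In particular,
\begin{equation}\label{negmom}
\E[\Lambda^{-\theta}e^{z\Lambda}]<\infty,\qquad 0\le\theta<1,\ z\in\R .
\end{equation}
The Fourier transform of $\K_t$ is $E_\beta(-t^\beta|\xi|^2/2)$. Applying $I^\beta$ to this series term by term gives
\begin{equation}\label{kid}
\K_t*\psi=\psi+\tfrac12I^\beta(\K_\cdot*\Delta\psi)(t),\qquad\psi\in C_c^\infty(\Rd).
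\end{equation}
For $\ell\ge1$, let $|f|_\ell$ be the $L^2(\Rd)$ norm of $e^{|x|/\ell}f(x)$.

\begin{lem}[Weighted kernel regularity]\label{kernel}
Let $0<\alpha<\alpha_*$, $\ell\ge1$ and $T=\ell^{2/\beta}$. For $0<t\le T$, $s>0$ and $|z|\le1$,
\begin{gather}
|\K_t|_\ell^2\le Ct^{2H-1},\qquad|\delta_z\K_t|_\ell^2\le C|z|^{2\alpha}t^{2H-\alpha\beta-1},\label{k1}\\
\int_0^T|\K_t-\K_{t-s}|_\ell^2\,dt\le Cs^{2H},\qquad
\int_0^T|\delta_z(\K_t-\K_{t-s})|_\ell^2\,dt\le C|z|^{2\alpha}s^{2H-\alpha\beta},\label{k2}
\end{gather}
where $C$ depends only on $\alpha,\beta,d$.
\end{lem}

\begin{proof}
Let $\Psi_r$ be either $\Phi_r$ or $r\partial_r\Phi_r$. Then $|\Psi_r|+\sqrt r|\nabla\Psi_r|\le C\Phi_{2r}$. Translation by a vector of length at most $1$ changes $|\cdot|_\ell$ by a factor of at most $e$. Hence
\[|\Psi_r|_\ell\le Cr^{-d/4}e^{Cr/\ell^2},\qquad|\delta_z\Psi_r|_\ell\le C|z|^\alpha r^{-d/4-\alpha/2}e^{Cr/\ell^2}.\]
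Put $r=t^\beta\Lambda$, so that $r/\ell^2\le\Lambda$. Since $d/4+\alpha/2<1$, Minkowski's inequality and \eqref{negmom} give \eqref{k1}. They give the same bounds for $t\partial_t\K_t$.

For the second estimate in \eqref{k2}, use \eqref{k1} when $t\le2s$ and the derivative bound when $t>2s$. The integral is at most
\[C|z|^{2\alpha}\Big(\int_0^{2s}t^{2H-\alpha\beta-1}dt+s^2\int_{2s}^\infty t^{2H-\alpha\beta-3}dt\Big),\]
and $0<2H-\alpha\beta<1$. The first estimate is proved in the same way.
\end{proof}

\subsection{Spatio-temporal estimates for stochastic convolutions}
The next lemma follows directly from Lemma \ref{kernel} and the BDG and Minkowski inequalities.

\begin{lem}[Moments and differences]\label{conv}
Let $q\ge2$, $0<\alpha<\alpha_*$, and $Z=\K\star\sigma$, where $\|\sigma(s,y)\|_q\le B$ on $[0,T]\times\Rd$. For $t,t'\le T$ and $|x-x'|\le1$,
\begin{gather}
\|Z(t,x)\|_q^2\le C\int_0^t(t-s)^{2H-1}\sup_y\|\sigma(s,y)\|_q^2\,ds,\label{mom}\\
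\|Z(t,x)-Z(t',x')\|_q\le CB\big(|t-t'|^H+|x-x'|^\alpha\big),\label{inc}
\end{gather}
where $C$ depends only on $q,T,\alpha,\beta,d$.
\end{lem}

We also need a form of Gronwall's inequality. If $g\ge0$ is bounded on $[t_0,t_1]$ and satisfies $g(t)\le B+\lambda\int_{t_0}^t(t-s)^{2H-1}g(s)\,ds$ there, then
\begin{equation}\label{gron}
g(t)\le2B\exp\big(C\lambda^{1/(2H)}(t-t_0)\big).
\end{equation}
To see this, choose $\mu$ with $\lambda\Gamma(2H)\mu^{-2H}=1/2$ and estimate $\sup_te^{-\mu(t-t_0)}g(t)$.

\subsection{Estimates on the modulus}
For $k\ge0$ set
\[\varepsilon_k=\exp(-2^k),\qquad L_k=\rho(\varepsilon_k)/\varepsilon_k.\]
Thus $\varepsilon_{k+1}=\varepsilon_k^2$. By concavity, $L_k$ is nondecreasing and
\begin{equation}\label{lin}
\rho(u)\ge L_ku\quad(0\le u\le\varepsilon_k),\qquad\rho(u)\le L_k(u+\varepsilon_k)\quad(u\ge0).
\end{equation}
Since $\int_{\varepsilon_{k+1}}^{\varepsilon_k}du/u=2^k$, condition \eqref{osg} is equivalent to
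\begin{equation}\label{series}
\sum_k2^kL_k^{-1/H}=\infty .
\end{equation}

\begin{lem}[Regularizing a modulus]\label{reg}
If \eqref{osg} fails for $\rho$, then it fails for some bounded modulus $\tilde\rho\le\rho$ whose slopes $\tilde L_k=\tilde\rho(\varepsilon_k)/\varepsilon_k$ satisfy $\tilde L_{k+1}\le C\tilde L_k$ for all $k$.
\end{lem}

\begin{proof}
Let $\mu_k=\min_{0\le i\le k}2^{k-i}L_i$ and $\mu_{-1}=0$. For $k\ge0$ we have $\mu_k\le L_k$ and $\mu_k\le\mu_{k+1}\le2\mu_k$. Moreover,
\[\sum_k2^k\mu_k^{-1/H}\le\sum_i2^iL_i^{-1/H}\sum_{j\ge0}2^{j(1-1/H)}<\infty .\]
The function $\hat\rho(u)=\sum_{k\ge0}(\mu_k-\mu_{k-1})(u\wedge\varepsilon_k)$ is a modulus, and it is constant on $[\varepsilon_0,\infty)$. For $u\in[\varepsilon_{k+1},\varepsilon_k]$,
\[\mu_ku\le\hat\rho(u)\le\mu_ku+\mu_k\sum_{i>k}2^{i-k}\varepsilon_i\le C_0\mu_ku\le C_0\rho(u),\]
where $C_0$ is an absolute constant. Take $\tilde\rho=\hat\rho/C_0$.
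\end{proof}

\section{Proof of the first main theorem}

We begin with a deterministic lemma of the type considered in \cite{G}.

\begin{lem}\label{bihari}
Assume \eqref{osg}. Let $f\ge0$ be bounded and nondecreasing on $[0,T]$, and suppose that
\[f(t)^2\le g(t):=C\int_0^t(t-s)^{2H-1}\rho(f(s))^2\,ds,\qquad t\le T.\]
Then $f=0$.
\end{lem}

\begin{proof}
The function $g$ is continuous and nondecreasing, with $g(0)=0$. Suppose that $g(T)>0$. For large $k$, let $t_k$ be the first time at which $g=\varepsilon_k^2$. By \eqref{lin},
\[g(t)\le CL_k^2\varepsilon_k^2+CL_k^2\int_{t_k}^t(t-s)^{2H-1}g(s)\,ds,\qquad t_k\le t\le T.\]
Apply \eqref{gron} at $t_{k-1}$, where $g=\varepsilon_k$. This gives
\[\exp(2^k)\le CL_k^2\exp\big(CL_k^{1/H}(t_{k-1}-t_k)\big).\]
So for each large $k$, either $CL_k^2\ge\exp(2^{k-1})$ or $2^kL_k^{-1/H}\le C(t_{k-1}-t_k)$. The indices of each kind contribute a finite amount to the series \eqref{series}, a contradiction.
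\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Concavity gives $\rho(u)\le\rho(v)(1+u/v)$ for $v>0$. Hence $a$ has linear growth, uniformly in $x$, and $\|\rho(|X|)\|_2\le2\rho(\|X\|_2)$ for every square integrable $X$.

Let $U$ and $V$ be two solutions with the same noise. By \eqref{mom}, the function $f(t)=\sup_{s\le t,\,x}\|U(s,x)-V(s,x)\|_2$ satisfies the hypothesis of Lemma \ref{bihari}. So $f=0$, and continuity makes $U$ and $V$ indistinguishable.

For existence we use successive approximations, as Yamada \cite{Y} did for SDEs. Set $U^{0}=\K*u_0$ and $U^{n+1}=U^0+\K\star a(\cdot,U^n)$. Fix $T$ and $q\ge2$, and let $B_n=\sup_{t\le T,\,x}e^{-\mu t}\|U^n(t,x)\|_q^2$. For large $\mu$, linear growth and \eqref{mom} give $B_{n+1}\le C+B_n/2$. Thus the iterates are uniformly $L^q(\Omega)$-bounded on $[0,T]\times\Rd$. By \eqref{mom} and the reverse Fatou lemma,
\[f(t)=\limsup_{m,n\to\infty}\ \sup_{s\le t,\,x}\|U^n(s,x)-U^m(s,x)\|_2\]
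satisfies the hypothesis of Lemma \ref{bihari}. Therefore $U^n$ converges in $L^2(\Omega)$, uniformly on $[0,T]\times\Rd$, to a field $U$ that is predictable for the filtration of the noise. By \eqref{mom}, $U$ satisfies \eqref{sie}. By Fatou's lemma it inherits the moment bounds.

Kolmogorov's criterion and \eqref{inc} give a version of $U-U^0$ with the stated regularity. Finally, $U^0(t,x)=\E(\Phi_{t^\beta\Lambda}*u_0)(x)$ is continuous on $\Rp\times\Rd$, with $|\partial_tU^0|\le C/t$ and $|\nabla U^0|\le Ct^{-\beta/2}\E\Lambda^{-1/2}$. It is therefore locally Lipschitz for $t>0$.
\end{proof}

\section{Proof of the second main theorem}

\subsection{The doubling estimate}
We first bound the time that the quadratic variation of the noise term needs in order to double. The estimate is stated at unit scale, in the following setting.

Let $G$ be either $\Rd$ or a closed cube of side at least $1$. Let $\ell\ge1$ and $T=\ell^{2/\beta}$. Let $w:\Rd\to(0,\infty)$ satisfy $w(x)\le e^{|x-y|/\ell}w(y)$ for all $x,y$, and $\int_Gw^2<\infty$. Denote by $\sH$ the Hilbert space with norm
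\[\|f\|^2=\int_Gf(x)^2w(x)^2\,dx.\]
Let $\sigma$ be a bounded predictable field that vanishes for $x\notin G$. Let $Z$ be the continuous version of $\K\star\sigma$, with $Z(t)=0$ for $t\le0$, and put
\[A(t)=\int_0^t\|\sigma(s)\|^2\,ds.\]

\begin{prop}[Doubling time]\label{double}
There is a constant $\lambda_0=\lambda_0(\beta,d)\ge1$ with the following property. Let $\lambda_1>0$, and let $\tau\le T$ be a stopping time with $A(\tau)\le2$. Suppose that, for $t<\tau$ and $x,y\in G$,
\begin{gather}
\lambda_0\|Z(t)\|\le\|\sigma(t)\|+\frac1T,\label{ha}\\
|\sigma(t,x)-\sigma(t,y)|\le\lambda_1|Z(t,x)-Z(t,y)|+\frac1{T\|1\|}.\label{hb}
\end{gather}
Then the length $J$ of the interval $\{t<\tau:A(t)\ge1\}$ satisfies $\E J\le C$, where $C$ depends only on $\beta,d,\lambda_1$.
\end{prop}

\begin{proof}
We show that $\P(J>R)\le CR^{-2}$ for all large $R$. We may assume that $T\ge R\ge2$. Replacing $\sigma$ by $\sigma\one_{\{t\le\tau\}}$ does not change $Z$ on $[0,\tau]$, so we may also assume that $\sigma=0$ after $\tau$. No constant below depends on $G,\ell,w,\sigma,\tau$ or $R$. Set
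\[p=\frac2{1+\beta}\in(1,2),\qquad F=\Big(\int_0^\tau\|Z(t)\|^p\,dt\Big)^{1/p}.\]

\medskip\noindent\emph{Step 1: $\|F\|_q\le C_q$ for every $q$.}
For integers $j\ge0$, write $\E_j$ and $\P_j$ for conditioning on $\sF_j$, and put
\[m_j=\big(A(j+1)-A(j)\big)^{1/2},\qquad X_j=\int_{j+1}^{j+2}Z(t)\,dt,\qquad Y_j=X_j-\E_jX_j.\]
By the stochastic Fubini theorem,
\[Y_j=\int_j^{j+2}\!\!\int_Gk_j(s,\cdot-y)\sigma(s,y)\,\sW(ds\times dy),\qquad k_j(s,\cdot)=\int_{j+1}^{j+2}\K_{t-s}\,dt.\]
By \eqref{k1}, $\|k_j(s,\cdot-y)\|\le Cw(y)$ for $s\in[j,j+2]$. By \eqref{ker}, $\K_t(x)\ge c$ for $t\in[\frac12,2]$ and $|x|\le1$. Every unit ball centered in $G$ meets $G$ in a set of volume at least $c$. Hence $\|k_j(s,\cdot-y)\|\ge cw(y)$ for $s\in[j,j+1]$ and $y\in G$.

So $Y_j$ is the terminal value of an $\sH$-valued martingale whose quadratic variation lies between $cm_j^2$ and $C(m_j^2+m_{j+1}^2)$. Since $p>1$, the BDG and Doob inequalities give
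\begin{equation}\label{s11}
\E_jm_j^p\le C\E_j\|Y_j\|^p,\qquad\E_j\|Y_j\|^2\le C\E_j(m_j^2+m_{j+1}^2).
\end{equation}
Let $B_j=\{\tau\ge j+2\}$ and $B_j'=\{j<\tau<j+2\}$. We claim that
\begin{equation}\label{s12}
\E_j\|Y_j\|^p\le C\Big(\E_j\big[\|X_j\|^p\one_{B_j}\big]+\P_j(B'_j)+\E_j\|Y_j\|^2\Big).
\end{equation}
On $\{\tau\le j\}$ we have $Y_j=0$. On $\{\P_j(B_j')\ge\frac12\}$, the claim follows from $\|Y_j\|^p\le1+\|Y_j\|^2$. On the remaining $\sF_j$-measurable set, $B_j$ and $B_j'$ are complementary and $\P_j(B_j)\ge\frac12$. There, since $\E_jY_j=0$,
\[\P_j(B_j)\,\E_jX_j=\E_j[X_j\one_{B_j}]+\E_j[Y_j\one_{B'_j}].\]
Jensen's inequality now gives
\[\|\E_jX_j\|^p\le C\,\E_j\big[\|X_j\|^p\one_{B_j}+\|Y_j\|^p\one_{B_j'}\big].\]
To obtain \eqref{s12}, combine this with $\|Y_j\|\le\|X_j\|+\|\E_jX_j\|$ on $B_j$, and with $\|Y_j\|^p\le1+\|Y_j\|^2$ on $B_j'$.

On $B_j$, hypothesis \eqref{ha} gives $\lambda_0\|X_j\|\le m_{j+1}+1/T$. At most $T$ of the events $B_j$ occur, at most two of the events $B_j'$ occur, and $\sum_jm_j^2\le2$. Summing \eqref{s11} and \eqref{s12} over $j\ge i$, we get
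\[\E_i\sum_{j\ge i}m_j^p\le C_1\lambda_0^{-p}\,\E_i\sum_{j\ge i}m_j^p+C,\]
with $C_1=C_1(\beta,d)$. The sums are bounded because $m_j=0$ for $j\ge T$. We fix $\lambda_0\ge1$ so that $C_1\lambda_0^{-p}\le\frac12$, and conclude that $\E_i\sum_{j\ge i}m_j^p\le C$.

Higher moments follow by the usual energy inequality argument. Since $m_i$ is $\sF_{i+1}$-measurable and $m_i^p\le2$, we have $\E_{i+1}\sum_{j\ge i}m_j^p\le C$. Successive conditioning gives, for every integer $q\ge1$,
\[\E\Big(\sum_jm_j^p\Big)^q\le q!\sum_{j_1\le\dots\le j_q}\E\big[m_{j_1}^p\cdots m_{j_q}^p\big]\le q!\,C^q.\]
Finally, \eqref{ha} and H\"older's inequality on each $[j,j+1]$ give $F^p\le C(1+\sum_jm_j^p)$.

\medskip\noindent\emph{Step 2: $\sigma$ oscillates little on small cubes.}
Take $R$ so large that $R^{-(1-\beta)/16}\le\frac12$. Partition $G$ into cubes $P$ of a common side $b$, with
\[\tfrac12R^{-(1-\beta)/16}\le b\le R^{-(1-\beta)/16}.\]
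On each $P$, the weight $w$ varies by a factor of at most $e$. Define
\[[f]^2=\sum_Pb^{-d}\int_P\!\int_P|f(x)-f(y)|^2w(x)^2\,dy\,dx,\qquad O^2=\int_0^\tau[\sigma(t)]^2\,dt.\]
For functions on $\Rd$, this seminorm satisfies
\begin{equation}\label{semi}
[f]\le C\|f\|,\qquad[f]^2\le b^{-d}\int_{[-b,b]^d}\|\delta_zf\|^2\,dz.
\end{equation}
Let $\alpha=\alpha_*/2$, $S=b^{-\alpha}$, and $\bar Z(t)=S^{-1}\int_0^SZ(t-s)\,ds$. By \eqref{semi} and Young's convolution inequality in time,
\begin{equation}\label{s21}
\Big(\int_0^\tau[\bar Z(t)]^2dt\Big)^{1/2}\le CS^{1/2-1/p}F=Cb^{\alpha\beta/2}F.
\end{equation}
Now fix $z\in[-b,b]^d$ and $s\in(0,S]$. View $t\mapsto\delta_z(Z(t)-Z(t-s))$ as a single stochastic integral with values in $L^2([0,T];\sH)$. By \eqref{k2}, its quadratic variation is at most
\[C|z|^{2\alpha}s^{2H-\alpha\beta}A(\tau)\le Cb^{2\alpha}S=Cb^\alpha.\]
The BDG inequality therefore gives, for $q\ge2$,
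\[\Big\|\int_0^T\|\delta_z(Z(t)-Z(t-s))\|^2\,dt\Big\|_{q/2}\le C_qb^\alpha .\]
Average over $s$ and $z$. By \eqref{semi} and the Jensen and Minkowski inequalities, the same bound holds for $\int_0^\tau[Z(t)-\bar Z(t)]^2dt$. Hypothesis \eqref{hb} gives $[\sigma(t)]\le\lambda_1[Z(t)]+1/T$ for $t<\tau$. Together with \eqref{s21} and Step 1, this yields
\begin{equation}\label{s22}
\|O\|_q\le C_q\big(b^{\alpha\beta/2}+b^{\alpha/2}+R^{-1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 3: the accumulated noise cannot vanish.}
Let $n=\lceil1/b\rceil$, and divide each $P$ into $n^d$ congruent cubes $Q$. Their side is at least $b^2/2$. Fix $\psi\in C_c^\infty((0,1)^d)$ with $0\le\psi\le1$ and $\int\psi^2\ge\frac12$. For $Q\subset P$, let $\psi_Q$ be $\psi$ translated and dilated to $Q$ and multiplied by $\inf_Pw$. The martingales
\[M_Q(t)=\int_0^t\!\int_G\psi_Q(y)\sigma(s,y)\,\sW(ds\times dy)\]
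are mutually orthogonal. Their quadratic variations $v_Q(t)$ satisfy $\sum_Qv_Q(t)\le2$. Put $\vartheta=4n^{-d}$ and $c_0=1/20$. We first show that
\begin{equation}\label{s31}
\sum_Q\big(v_Q(t)\wedge\vartheta\big)\ge c_0^2\qquad\text{whenever }O\le c_0\text{ and }A(t)\ge1.
\end{equation}

Let $f(y)=(\int_0^t\sigma(s,y)^2ds)^{1/2}$, so that $\|f\|^2=A(t)$ and $v_Q(t)=\int\psi_Q^2f^2$. On each $P$, let $\bar f$ equal the average of $f$ over $P$. Jensen's inequality and the triangle inequality in $L^2(0,t)$ give $\|f-\bar f\|\le[f]\le O\le c_0$. Hence $\frac12\le\|\bar f\|\le2$.

The numbers $\bar v_Q=\int\psi_Q^2\bar f^2$ are equal for the $n^d$ cubes $Q$ in a given $P$. Thus
\[\bar v_Q\le n^{-d}\|\bar f\|^2\le\vartheta,\qquad\sum_Q\bar v_Q\ge\tfrac12e^{-2}\|\bar f\|^2\ge4c_0^2.\]
The sequences $(v_Q(t)^{1/2})_Q$ and $(\bar v_Q^{1/2})_Q$ are at Euclidean distance at most $\|f-\bar f\|\le c_0$. Truncating at $\vartheta^{1/2}$ does not increase this distance, and it leaves the second sequence unchanged. This proves \eqref{s31}.

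Next let $\tau_Q=T\wedge\inf\{t:v_Q(t)\ge\vartheta\}$. By the BDG inequality,
\begin{equation}\label{s32}
\P\Big(\sup_Q\sup_{t\le\tau_Q}|M_Q(t)|>\vartheta^{1/4}\Big)\le C_q\vartheta^{-q/2}\sum_Q\E\big(v_Q(T)\wedge\vartheta\big)^q\le C_q\vartheta^{q/2-1}.
\end{equation}
Choose $\varphi\in C^2(\R)$ with $\varphi(0)=\varphi'(0)=0$ and $0\le\varphi''\le2$, such that $\varphi''(u)=2$ for $|u|\le\vartheta^{1/4}$ and $\varphi''(u)=0$ for $|u|\ge2\vartheta^{1/4}$. Then $\varphi(u)\le u^2$ and $|\varphi'|\le4\vartheta^{1/4}$. By orthogonality, the series $N=\sum_Q\int\varphi'(M_Q)\,dM_Q$ converges to a continuous martingale with quadratic variation at most $32\vartheta^{1/2}$. Therefore
\begin{equation}\label{s33}
\P\Big(\sup_t|N(t)|>c_0^2/2\Big)\le C_q\vartheta^{q/4}.
\end{equation}
Outside the event in \eqref{s32}, It\^o's formula gives, for all $t$,
\[\sum_QM_Q(t)^2\ge\sum_Q\varphi(M_Q(t))\ge N(t)+\sum_Q\big(v_Q(t)\wedge\vartheta\big).\]
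Both $b$ and $\vartheta$ are bounded by constant multiples of negative powers of $R$. Take $q$ large in \eqref{s22}, \eqref{s32} and \eqref{s33}, and use \eqref{s31}. With probability at least $1-CR^{-2}$,
\begin{equation}\label{s34}
\sum_QM_Q(t)^2\ge c_0^2/2\qquad\text{for all }t\le\tau\text{ with }A(t)\ge1 .
\end{equation}

\medskip\noindent\emph{Step 4: memory forces the accumulated noise to be small.}
By \eqref{kid} and the stochastic Fubini theorem,
\[M_Q(t)=\int Z(t,x)\psi_Q(x)\,dx-\frac12I^\beta\Big[\int Z(\cdot,x)\Delta\psi_Q(x)\,dx\Big](t).\]
Both sides are continuous in $t$, so almost surely this holds for all $t$ and $Q$. We have $|\psi_Q|+|\Delta\psi_Q|\le Cb^{-4}w\one_Q$. The Cauchy--Schwarz and Minkowski inequalities then give
\begin{equation}\label{s41}
\Big(\sum_QM_Q(t)^2\Big)^{1/2}\le Cb^{-4}\Big(\|Z(t)\|+\int_0^t(t-s)^{\beta-1}\|Z(s)\|\,ds\Big).
\end{equation}
Suppose that $J>R$ and that \eqref{s34} holds. Then $A\ge1$ on $[\tau-R,\tau]$, and we average \eqref{s41} over this interval. For $s\le\tau$,
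\[\frac1R\int_{\tau-R}^\tau(t-s)^{\beta-1}\one_{\{t>s\}}\,dt\le C(R+\tau-s)^{\beta-1}.\]
The exponent conjugate to $p$ is $p'=2/(1-\beta)$, and the right side has $L^{p'}(0,\tau)$ norm at most $CR^{-(1-\beta)/2}$. By H\"older's inequality,
\[c\le Cb^{-4}\big(R^{-1/p}+R^{-(1-\beta)/2}\big)F\le CR^{-(1-\beta)/4}F.\]
By Step 1, this has probability at most $CR^{-2}$. Hence $\P(J>R)\le CR^{-2}$.
\end{proof}

\subsection{Approximating SIEs and their growth}
We prove the two parts of Theorem \ref{main2} together. In both, the coefficient has the form
\[a(x,u)=\one_G(x)\rho(|u|).\]
It satisfies \eqref{mod}, because a modulus is subadditive. The set $G$, and auxiliary cubes $D_k$, lengths $\ell_k$ and weights $w_k$, are chosen as follows.

\smallskip
\emph{Case} (a). Replace $\rho$ by the smaller modulus of Lemma \ref{reg}. Take $G=D_k=[-1,1]^d$, $\ell_k=1$ and $w_k=1$.

\smallskip
\emph{Case} (b). Take $\rho=\rho_\kappa$, so that $L_k=2^{k\kappa}$ for large $k$, and take $G=\Rd$. Fix $\eta>0$ with $\kappa/H>1+2(1+2\eta)/\beta$. Let $D_k$ be the closed cube centered at $0$ with half-side $1+\sum_{i\ge k}2^{-\eta i}$, and set
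\[\ell_k=2^{-(1+2\eta)k},\qquad w_k(x)=\exp\big(-\operatorname{dist}(x,D_{k+1})/\ell_k\big).\]

In both cases $\rho$ is bounded, the sequence $T_k=\ell_k^{2/\beta}\le1$ is nonincreasing, and
\begin{equation}\label{sum}
L_{k+1}\le CL_k,\qquad\sum_k\frac{2^kL_k^{-1/H}}{T_k}<\infty .
\end{equation}

Let $U_n$ solve \eqref{sie} with $u_0=0$ and coefficient $\one_G(x)\rho(|u|+\varepsilon_n)$. This coefficient is Lipschitz in $u$, so $U_n$ exists by Theorem \ref{main1}. The fields $\sigma_n=\one_G\,\rho(|U_n|+\varepsilon_n)$ are bounded uniformly in $n$, so \eqref{inc} holds for $U_n$ uniformly in $n$. Fix $0<\gamma<H\wedge\alpha_*$ and define
\[\Xi_n(t)=\sup\ e^{-|x|}\frac{|U_n(s,x)-U_n(s',x')|}{(|s-s'|+|x-x'|)^\gamma},\]
where the supremum is over distinct points with $s,s'\le t$ and $|x-x'|\le1$. Applying Kolmogorov's criterion on cubes of a fixed size and summing over the cubes, we get
\begin{equation}\label{xi}
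\sup_n\E\,\Xi_n(1)<\infty .
\end{equation}
Fix $n$ and suppress it in the following stopping times. For $k\le n$ let
\begin{gather*}
\tau_k=\inf\Big\{t:\max_{x\in D_k}|U_n(t,x)|\ge\varepsilon_k\Big\},\qquad\zeta_k=\inf\{t:\Xi_n(t)>1/\varepsilon_k\},\\
\hat\tau_k=\tau_k\wedge\zeta_k\wedge T_k .
\end{gather*}
Also let $\tau_{n+1}=\varepsilon_n$, a deterministic time.

\begin{lem}[Passage from $\varepsilon_{k+1}$ to $\varepsilon_k$]\label{stage}
There are constants $k_*$ and $C$, independent of $n$, such that $J_k=(\hat\tau_k-\tau_{k+1})^+$ satisfies
\[\E J_k\le C2^kL_k^{-1/H},\qquad k_*\le k\le n.\]
\end{lem}

\begin{proof}
Write $U=U_n$ and $\sigma=\sigma_n$. Define $\|\cdot\|$ and $A$ using $G$ and the weight $w_k$. Then $\|1\|\le C$ and $A(1)\le C$. Throughout, $k$ is large, with a threshold that does not depend on $n$.

We first show that there is an integer $j\ge1$, independent of $k$ and $n$, such that
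\begin{equation}\label{seed}
A(\tau_{k+1})\ge\varepsilon_{k+j}\qquad\text{on }\{\tau_{k+1}<\hat\tau_k\}.
\end{equation}
Note that $w_k=1$ on $D_{k+1}\subset G$. If $k=n$, then $\sigma\ge c\varepsilon_n$ on $G$, so $A(\tau_{n+1})\ge c\varepsilon_n^3$.

If $k<n$, there is $x\in D_{k+1}$ with $|U(\tau_{k+1},x)|\ge\varepsilon_k^2$, while $\Xi_n(\tau_{k+1})\le1/\varepsilon_k$. Put $\epsilon=c\varepsilon_k^{3/\gamma}$ with $c$ small. Since $U(0,\cdot)=0$, we have $\tau_{k+1}\ge\epsilon$. Moreover, $|U(s,y)|\ge\varepsilon_k^2/2$ for $s\in[\tau_{k+1}-\epsilon,\tau_{k+1}]$ and $|y-x|\le\epsilon$. Hence $A(\tau_{k+1})\ge c\varepsilon_k^4\epsilon^{d+1}$. In both cases the lower bound is a constant times a fixed power of $\varepsilon_k$. Since $\varepsilon_{k+j}=\varepsilon_k^{2^j}$, this proves \eqref{seed}.

Next we verify that, for $t<\hat\tau_k$ and $x,y\in G$,
\begin{gather}
L_k\|U(t)\|\le\|\sigma(t)\|+L_k\varepsilon_{k+j},\label{ua}\\
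|\sigma(t,x)-\sigma(t,y)|\le L_{k+j}|U(t,x)-U(t,y)|+L_{k+j}\varepsilon_{k+j}.\label{ub}
\end{gather}
Inequality \eqref{ub} follows from subadditivity and \eqref{lin}. On $D_k$ we have $|U|\le\varepsilon_k$, so $\sigma\ge L_k|U|$ there by \eqref{lin}. This proves \eqref{ua} in case (a). In case (b) we also use that $|U(t,x)|\le e^{|x|}/\varepsilon_k$ everywhere, and that $w_k\le\exp(-2^{(1+\eta)k})$ off $D_k$. These give
\[\|U(t)\one_{D_k^c}\|^2\le\varepsilon_k^{-2}\exp(-2^{(1+\eta)k})\int_{\Rd}e^{2|x|}w_k(x)\,dx\le\varepsilon_{k+j}^2\]
for large $k$, and \eqref{ua} follows.

We now rescale. Fix $\theta\ge\varepsilon_{k+j}$, and put $h=(\lambda_0/L_k)^{1/H}$ and $r=h^{\beta/2}$. By \eqref{sum}, $C^{-k}\le h\le T_k$ for large $k$. Define
\[Z'(t,x)=r^d\theta^{-1/2}U(ht,rx),\qquad\sigma'(t,x)=r^d\theta^{-1/2}h^H\sigma(ht,rx).\]
Since $\K_{ht}(rx)=r^{-d}\K_t(x)$ and $h^{1/2}r^{-d/2}=h^H$, we have $Z'=\K\star\sigma'$ with respect to the rescaled white noise. We apply Proposition \ref{double} with
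\begin{gather*}
G'=G/r,\qquad w'(x)=w_k(rx),\qquad\ell'=\ell_k/r\ge1,\qquad T'=T_k/h,\\
\tau'=h^{-1}\big(\hat\tau_k\wedge\inf\{t:A(t)\ge2\theta\}\big).
\end{gather*}
The new norm satisfies $\|f(r\,\cdot)\|'=r^{-d/2}\|f\|$. Hence $A'(t)=A(ht)/\theta$, and $A'(\tau')\le2$.

We have $h^HL_k=\lambda_0$. By \eqref{sum}, $h^HL_{k+j}\le\lambda_1$ for a constant $\lambda_1$ independent of $k$. After rescaling, the additive error in \eqref{ua} is at most
\[Cr^{d/2}\theta^{-1/2}\varepsilon_{k+j}\le C\varepsilon_{k+j}^{1/2}\le h\le1/T'\]
for large $k$. The same bound holds for the rescaled error in \eqref{ub} multiplied by $\|1\|'$. So \eqref{ha} and \eqref{hb} hold, and the proposition gives
\[\E\int_0^{\hat\tau_k}\one_{\{\theta\le A(t)<2\theta\}}\,dt\le Ch.\]
By \eqref{seed}, $A(t)\in[\varepsilon_{k+j},C]$ for $\tau_{k+1}\le t<\hat\tau_k$. This range is covered by at most $C2^k$ intervals $[\theta,2\theta)$ with $\theta\ge\varepsilon_{k+j}$. Summing over them proves the lemma.
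\end{proof}

\subsection{Completing the proof of the second main result}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $t\in(0,1)$ and $k_0\ge k_*$. Take $n\ge k_0$ so large that $\varepsilon_n<tT_n/2$, and consider the event
\[\mathscr E=\Big\{\Xi_n(1)\le1/\varepsilon_{k_0},\quad\sum_{k=k_0}^nJ_k/T_k<t/2\Big\}.\]
On $\mathscr E$ we have $\zeta_k\ge1$ for $k_0\le k\le n$. We claim that on $\mathscr E$,
\[\tau_k\le\varepsilon_n+\sum_{i=k}^nJ_i<tT_k,\qquad k_0\le k\le n.\]
The second inequality holds because $T_k$ is nonincreasing. The first follows by downward induction, starting from $\tau_{n+1}=\varepsilon_n$. Indeed, the bound for $\tau_{k+1}$ gives $\hat\tau_k\le\tau_{k+1}+J_k<tT_k<\zeta_k\wedge T_k$, which forces $\hat\tau_k=\tau_k$.

In particular, $\tau_{k_0}<t$ on $\mathscr E$. By \eqref{xi}, Lemma \ref{stage} and Markov's inequality, for all large $n$,
\begin{equation}\label{escape}
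\P\Big(\max_{[0,t]\times D_{k_0}}|U_n|\ge\varepsilon_{k_0}\Big)\ge1-C\varepsilon_{k_0}-\frac Ct\sum_{k\ge k_0}\frac{2^kL_k^{-1/H}}{T_k}.
\end{equation}

Let $W$ be the Brownian sheet associated with $\sW$. By \eqref{inc}, the laws of $(U_n,W)$ are tight in $C(\Rp\times\Rd)^2$, with the topology of locally uniform convergence. Let $(U,\tilde W)$ have the law of a subsequential limit. The field $U$ inherits \eqref{inc} and the moment bounds of the $U_n$. For each $s$, the increments of $W$ after time $s$ are independent of $(U_n,W)$ up to time $s$, and this property passes to the limit. So $\tilde W$ defines a white noise $\tilde\sW$ for the augmented filtration generated by $(U,\tilde W)$.

We check that $U$ solves \eqref{sie} at a fixed point $(s,x)$. Approximate the function $(s',y)\mapsto\K_{s-s'}(x-y)\one_G(y)$ in $L^2([0,s]\times\Rd)$ by a finite sum $\sum_ic_i\one_{B_i}$, where the $B_i$ are disjoint rectangles of small diameter. Let $(s_i,y_i)$ be a corner of $B_i$ with the smallest time coordinate. By the It\^o isometry, \eqref{inc} and the boundedness of $\rho$,
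\[\Big\|U_n(s,x)-\sum_ic_i\,\rho\big(|U_n(s_i,y_i)|+\varepsilon_n\big)\sW(B_i)\Big\|_2\]
tends to zero as the approximation is refined, uniformly in $n$. By weak convergence and Fatou's lemma, so does
\[\Big\|U(s,x)-\sum_ic_i\,\rho\big(|U(s_i,y_i)|\big)\tilde\sW(B_i)\Big\|_2 .\]
By the same isometry estimate, the last sums converge to $(\K\star a(\cdot,U))(s,x)$, the integral being taken with respect to $\tilde\sW$. Thus $U$ is a weak solution with $u_0=0$.

The event in \eqref{escape} is closed in $C(\Rp\times\Rd)$, so \eqref{escape} holds for $U$ by the portmanteau theorem. Let $k_0\to\infty$ and use \eqref{sum}. It follows that, almost surely, $U$ does not vanish identically on $[0,t]\times\Rd$. Applying this along a sequence $t\downarrow0$ shows that $U$ leaves zero immediately. Since $a(\cdot,0)=0$, the zero field solves the same equation with the same noise.
\end{proof}

\appendix
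\section{Glossary of acronyms and notation}
\begin{itemize}
\item BDG: Burkholder--Davis--Gundy.
\item $\beta$-ISLTBM: $\beta$-inverse-stable-L\'evy-time Brownian motion.
\item SIE: stochastic integral equation.
\item $\K_t$, $\K\star\sigma$: the density \eqref{ker} and its stochastic convolution with $\sigma$.
\item $H$, $\alpha_*$: the temporal and spatial exponents in \eqref{par}.
\item $I^\beta$: the Riemann--Liouville integral of order $\beta$.
\item $\varepsilon_k$, $L_k$: the levels $\exp(-2^k)$ and the slopes $\rho(\varepsilon_k)/\varepsilon_k$.
\item $\|\cdot\|_q$, $\|\cdot\|$: the norms of $L^q(\Omega)$ and $L^2(G,w^2dx)$.
\item $A(t)$: the weighted quadratic variation $\int_0^t\|\sigma(s)\|^2ds$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A} H. Allouba, \emph{Time-fractional and memoryful $\Delta^{2^k}$ SIEs on $\Rp\times\Rd$: how far can we push white noise?}, arXiv:1210.4939.
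\bibitem{AX} H. Allouba and Y. Xiao, \emph{L-Kuramoto-Sivashinsky SPDEs vs.\ time-fractional SPIDEs: exact continuity and gradient moduli, 1/2-derivative criticality, and laws}, arXiv:1603.01172.
\bibitem{CH} L. Chen and G. Hu, \emph{H\"older regularity of the nonlinear stochastic time-fractional slow and fast diffusion equations on $\Rd$}, arXiv:2105.00891.
\bibitem{CHN} L. Chen, Y. Hu and D. Nualart, \emph{Nonlinear stochastic time-fractional slow and fast diffusion equations on $\Rd$}, Stochastic Process. Appl. 129 (2019), 5073--5112.
\bibitem{CLX} L. Chen, C. Y. Lee and P. Xia, \emph{Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations}, arXiv:2602.05317.
\bibitem{CKK} Z.-Q. Chen, K.-H. Kim and P. Kim, \emph{Fractional time stochastic partial differential equations}, arXiv:1404.1546.
\bibitem{GLMNS} A. Gomez, J. J. Lee, C. Mueller, E. Neuman and M. Salins, \emph{On uniqueness and blowup properties for a class of second order SDEs}, Electron. J. Probab. 22 (2017).
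\bibitem{G} G. Gripenberg, \emph{Unique solutions of some Volterra integral equations}, Math. Scand. 48 (1981), 59--67.
\bibitem{GN} N. Guerngar and E. Nane, \emph{Space-time fractional SPDEs with locally Lipschitz coefficients: well-posedness}, arXiv:2511.06541.
\bibitem{Han} Y. Han, \emph{Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime}, arXiv:2611.07310.
\bibitem{Hu} F. Huber, \emph{When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold}, arXiv:2612.11270.
\bibitem{LXY} P.-S. Li, J. Xiong and X. Yang, \emph{Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient}, arXiv:2611.26544.
\bibitem{MLP} F. Mainardi, Y. Luchko and G. Pagnini, \emph{The fundamental solution of the space-time fractional diffusion equation}, Fract. Calc. Appl. Anal. 4 (2001), 153--192.
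\bibitem{MR} C. Marinelli and M. R\"ockner, \emph{On the maximal inequalities of Burkholder, Davis and Gundy}, Expo. Math. 34 (2016), 1--26.
\bibitem{MS} M. M. Meerschaert and A. Sikorskii, \emph{Stochastic Models for Fractional Calculus}, De Gruyter, 2012.
\bibitem{MN} J. B. Mijena and E. Nane, \emph{Space-time fractional stochastic partial differential equations}, arXiv:1409.7366.
\bibitem{MMP} C. Mueller, L. Mytnik and E. Perkins, \emph{Nonuniqueness for a parabolic SPDE with $\frac34-\varepsilon$-H\"older diffusion coefficients}, Ann. Probab. 42 (2014), 2032--2112.
\bibitem{MP} L. Mytnik and E. Perkins, \emph{Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case}, Probab. Theory Related Fields 149 (2011), 1--96.
\bibitem{MSa} L. Mytnik and T. S. Salisbury, \emph{Uniqueness for Volterra-type stochastic integral equations}, arXiv:1502.05513.
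\bibitem{N} J. Norris, \emph{Simplified Malliavin calculus}, S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986, 101--130.
\bibitem{W} J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.
\bibitem{Wa} Z. Wang, \emph{Existence and uniqueness of solutions to stochastic Volterra equations with singular kernels and non-Lipschitz coefficients}, Statist. Probab. Lett. 78 (2008), 1062--1071.
\bibitem{XZ} J. Xiong and J. Zheng, \emph{Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime}, arXiv:2612.05782.
\bibitem{Y} T. Yamada, \emph{On the successive approximation of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 21 (1981), 501--515.
\end{thebibliography}
\end{document}
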